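\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F_2}
\renewcommand{\P}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}\newcommand{\tO}{\tilde O}
\newcommand{\cro}{\operatorname{cr}}\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}
\title{Bar codes modulo $2$ and the Eyring--Kramers law for $p$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gradient diffusion on a closed manifold generates a stochastic flow, which transports cycles of every dimension. Le~Peutrec, Nier and Viterbo suggested that the small eigenvalues of the Witten Laplacian on $p$-forms should be the inverse lifetimes of metastable $p$-cycles. We determine the lifetimes of cycles modulo $2$ at low temperature, for a generic potential, in every degree and dimension. They are asymptotically exponentially distributed and obey an Eyring--Kramers formula. The exponent is read from the bar code with coefficients in $\Z/2$, and the prefactor contains a rational number built from unsigned counts of instantons. Both can differ from their spectral counterparts. Already on the $3$-sphere, a loop can outlive the spectral prediction by an exponential factor.
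\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations}

At small temperature $h$, a particle obeying the Langevin equation
\begin{equation}\label{sde}
d\xi_t=-\nabla f(\xi_t)\,dt+\sqrt h\,\sum_\alpha X_\alpha(\xi_t)\circ dB^\alpha_t
\end{equation}
stays in a well of $f$ for an exponentially long time. The exponent is given by the theory of Freidlin and Wentzell \cite{FW} and the prefactor by the Eyring--Kramers formula \cite{BEGK,HKN}. This law has two equivalent forms. One describes a random waiting time, and the other a small eigenvalue of the Witten Laplacian on functions.

The spectral form extends to higher degree. Put $d_{f,h}=e^{-f/h}hd\,e^{f/h}$ and $\Delta_{f,h}=(d_{f,h}+d_{f,h}^*)^2$. Building on \cite{HS}, Le~Peutrec, Nier and Viterbo computed the small eigenvalues of $\Delta_{f,h}$ on $p$-forms for a generic Morse function \cite{LNV1}. In \cite{LNV2} they proved that the exponents are given by the real bar code of $f$ whenever $f$ has finitely many critical values.

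For the probabilistic form there is a natural candidate. Solving \eqref{sde} from all initial points with the same Brownian motion gives random diffeomorphisms $\xi_t$, which move loops, surfaces and all other cycles. For the noises considered below one has \cite{ELL}
\begin{equation}\label{mean}
\E\,\xi_t^*\omega=e^{f/h}e^{-t\Delta_{f,h}/2h}e^{-f/h}\omega
\end{equation}
for every differential form $\omega$. On this basis, \cite[Section 10\,c)]{LNV2} proposes that a bar of degree $p$ and length $\ell$ describes a $p$-cycle which survives for a time $e^{2\ell/h}$ and is then deformed into a lower one.

\medskip\noindent\textbf{Main Question.} \emph{How long does a $p$-cycle transported by the flow \eqref{sde} survive?}\medskip

Formula \eqref{mean} cannot decide this. The mean of an oriented cycle decays when the cycle disappears, but also when its orientation or multiplicity becomes random. We shall see that both things happen, and we answer the question with a sharp prefactor.

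The transport of cycles was related to supersymmetric Fokker--Planck operators by T\u anase-Nicola and Kurchan \cite{TK}. Catanzaro, Chernyak and Klein \cite{CCK1} expressed mean intersection numbers through these operators, and argued heuristically that at low temperature a cycle jumps across the cells of the Morse complex. In \cite{CCK2} they study a Markov chain modelled on this picture. The convergence of the mean dynamics to the gradient flow is analysed in \cite{DR}. Pathwise results on flows with small noise concern synchronization and the approach to the random attractor; see \cite{MS,Vor}. We know of no earlier derivation of an Eyring--Kramers law for cycles of positive dimension from \eqref{sde}.

\subsection{General assumptions and notations}

The manifold $(M,g)$ is closed and oriented, of dimension $d$, and $0\le p<d$. We write $f^c=\{f<c\}$. As in \cite{LNV2}, $F=\tO(G)$ means that for every $\varepsilon>0$ one has $|F|\le e^{\varepsilon/h}|G|$ for small $h$. Constants in estimates do not depend on $h$.

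\begin{hyp}\label{H1}
The function $f$ is a smooth Morse function with distinct critical values, and the flow $\phi_t$ of $-\nabla f$ is Morse--Smale.
\end{hyp}

\begin{hyp}\label{H2}
The finitely many smooth vector fields $X_\alpha$ satisfy, for all $z\in M$ and $v,v'\in T_zM$,
\[
\sum_\alpha\langle X_\alpha,v\rangle X_\alpha=v,\qquad \sum_\alpha\langle X_\alpha,v\rangle\nabla_{v'}X_\alpha=0 .
\]
\end{hyp}

Hypothesis~\ref{H2} gives $\sum_\alpha\iota_{X_\alpha}\mathcal L_{X_\alpha}=-d^*$, and hence \eqref{mean}. It holds for additive noise on a flat torus. On any $M$ it holds for the gradients of the coordinates of an isometric embedding in Euclidean space.

\medskip\noindent\textbf{Instantons.} Let $x,y$ be critical points of indices $p$ and $p+1$. An \emph{instanton} from $x$ to $y$ is a solution of $\dot\gamma=\nabla f(\gamma)$ going from $x$ to $y$, up to time translation. Let $n(x,y)$ be their number, and let $\kappa(x,y)=\sum_\gamma\sgn\gamma$ be the coefficient of $x$ in the Morse boundary $\partial y$. If $\lambda_j(z)$ are the eigenvalues of the Hessian at a critical point $z$, set
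\[
H(z)=\frac{\prod_{\lambda_j<0}|\lambda_j(z)|^{1/2}}{\prod_{\lambda_j>0}\lambda_j(z)^{1/2}},\qquad
\rho(x,y)=\frac1{2\pi}\,\frac{H(y)}{H(x)}\,e^{-2(f(y)-f(x))/h}.
\]

\noindent\textbf{The class of a cycle.} Coefficients are in $\F=\Z/2$ unless otherwise stated. Let $(V,\partial)$ be the Morse complex and $V^c$ the span of the critical points in $f^c$. Let $\Sigma_p$ and $O_p$ be the unions of the unstable manifolds $W^u(z)$, respectively of the stable manifolds $W^s(z)$, over the critical points of index at most $p$. Thus $\Sigma_p$ is the $p$-skeleton, and $O_p$ is its open basin of attraction. A generic $p$-cycle lies in $O_p$. For a regular value $c$, and also over $\Z$, Morse theory \cite{AM,Mil} gives
\[
H_p(O_p\cap f^c,O_{p-1}\cap f^c)=V_p^c,\qquad H_p(O_p\cap f^c)=V^c_p\cap\ker\partial .
\]
A $p$-cycle $C\subset O_p$ therefore has a class $[C]\in V_p\cap\ker\partial$. Its coefficient on $x$ is the intersection number of $C$ with $W^s(x)$. This class records the cells on which $C$ settles under the gradient flow, and it is much finer than the homology class of $C$ in $M$. The \emph{summit} of a nonzero element of $V$ is the highest critical point occurring in it.

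\medskip\noindent\textbf{Bar code.} By \cite{Bar}, $V_p\cap\ker\partial$ has a basis $(\hat x_i)$ with distinct summits $x_i$ and the following property. The vectors $\hat x_1,\dots,\hat x_N$ span the boundaries, $\hat x_i=\partial\hat y_i$ for $i\le N$, and the $\hat y_i$ together with some cycles form a basis of $V_{p+1}$ with distinct summits. Let $y_i$ be the summit of $\hat y_i$. Put $a_i=f(x_i)$, and $b_i=f(y_i)$ for $i\le N$, $b_i=+\infty$ for $i>N$. The intervals $[a_i,b_i[$ are the bars of degree $p$ modulo $2$. Their lengths are $\ell_i=b_i-a_i$.

\begin{hyp}\label{H3}
The finite lengths are distinct. We label them so that $\ell_1<\dots<\ell_N$.
\end{hyp}

\subsection{Results}

Start from $n^{(0)}_{ij}=n(x_i,y_j)$ and define, for $1\le k<i,j\le N$,
\begin{equation}\label{nu}
n^{(k)}_{ij}=n^{(k-1)}_{ij}+\mathbf 1_{\{a_i<a_k,\ b_k<b_j\}}\,\frac{n^{(k-1)}_{ik}\,n^{(k-1)}_{kj}}{n^{(k-1)}_{kk}} .
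\end{equation}
By Lemma~\ref{pos}, the numbers $\nu_k=n^{(k-1)}_{kk}$, $1\le k\le N$, are positive. Set
\[
r_i=\nu_i\,\rho(x_i,y_i)=\frac{\nu_i}{2\pi}\,\frac{H(y_i)}{H(x_i)}\,e^{-2\ell_i/h}\quad(i\le N),\qquad r_i=0\quad(i>N).
\]

\begin{thm}\label{main}
Assume Hypotheses \ref{H1}--\ref{H3}. Let $C\subset O_p$ be a $p$-cycle modulo $2$ whose class has summit $x_i$, and let $R>0$. As $h\to0$, uniformly for $0\le t\le e^{R/h}$, the cycle $\xi_tC$ lies in $O_p$ with probability $1-o(1)$, and
\begin{align*}
\P\big([\xi_tC]\text{ has summit }x_i\big)&=e^{-r_it}+o(1),\\
\P\big([\xi_tC]\in V^{a_i}\big)&=1-e^{-r_it}+o(1).
\end{align*}
Moreover, for every neighborhood $U$ of $\Sigma_p$ there is $t_U$ such that $\P(\xi_tC\subset U)=1-o(1)$ uniformly for $t_U\le t\le e^{R/h}$.
\end{thm}

In words, the cycle lies along the skeleton and hangs from $x_i$ for an exponential time of rate $r_i$, after which it is strictly lower. The rate does not depend on the choice of the $X_\alpha$. For $p=0$ this is the classical Eyring--Kramers law. The whole family of lengths can be observed as follows.

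\begin{cor}\label{rank}
Let the classes of the cycles $C_j\subset O_p$ form a basis of $V_p\cap\ker\partial$. Let $t=e^{2\ell/h}$, where $\ell>0$ is none of the $\ell_i$. With probability tending to $1$, the dimension of the span of the $[\xi_tC_j]$ is the number of bars of degree $p$ modulo $2$ that are longer than $\ell$.
\end{cor}

By \cite{LNV1}, the decay rates of the mean \eqref{mean} are $\kappa^2\rho(x,y)(1+o(1))$, where $(x,y)$ runs over the finite \emph{real} bars and $\kappa$ is a rational constant depending on the bar. Theorem~\ref{main} replaces the real bar code by the bar code modulo $2$, and $\kappa^2$ by $\nu$. It confirms the picture of \cite{LNV2} at the exponential scale when the two bar codes agree. Section~\ref{appl} shows that the picture fails in general, also for oriented cycles, and gives a pathwise explanation of $\kappa^2$.

\subsection{Strategy and outline of the article}

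Section~\ref{s2} cuts the flow into independent blocks, each of which acts linearly on Morse cycles. Section~\ref{s3} identifies the matrix entries of a block with intersection numbers, and shows that these are $0$ or $\pm1$ up to a negligible event. Their probabilities can then be deduced from their means. Section~\ref{s4} computes the means with the Witten Laplacian, one instanton at a time. Section~\ref{s5} analyses the product of the matrices by induction on the lengths of the bars. The field $\F$ matters only there: over $\F$, a diagonal entry which is no longer $1$ is $0$.

\section{From the flow to a product of random matrices}\label{s2}

\subsection{Controls}

Write $Xw=\sum w_\alpha X_\alpha$. A \emph{control} is a vector-valued $L^2$ function $w$ of time, and its \emph{action} is $\A(w)=\frac14\int|w|^2$. Since $XX^*=\mathrm{Id}$, the solutions of
\begin{equation}\label{ctrl}
\dot z=-\nabla f(z)+X(z)w
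\end{equation}
satisfy
\begin{equation}\label{energy}
\tfrac d{dt}f(z)=\tfrac14|w|^2-\big|X^*\nabla f(z)-\tfrac12w\big|^2 .
\end{equation}

A \emph{step} is a continuous path $[0,1]\to C^1(M,M)$ starting at the identity. Steps are compared in the uniform $C^1$ distance. A sequence of steps, placed on consecutive unit intervals, defines orbits $z(t)$ and maps $\xi_{s,t}$ by concatenation. The stochastic flow is such a sequence, with independent identically distributed steps. A sequence is \emph{$\eta$-close to $w$} if each of its steps is within $\eta$ of the corresponding step of \eqref{ctrl}. Time intervals have integer endpoints unless otherwise stated.

We use three standard facts about the stochastic flow.
\begin{itemize}
\item The large deviation upper bound \cite{BDM}: for $\eta,A>0$, a step is $\eta$-close to some control of action at most $A$, outside an event of probability $\tO(e^{-2A/h})$.
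\item The moment bound $\E\,\mathrm{Lip}(\xi_t)^q\le e^{C_q(1+t)}$ for $h\le1$ \cite{Kun}.
\item The bound on the transition density
\begin{equation}\label{heat}
p_t(z,z')\le Ch^{-d/2}\min\big(1,e^{-2(f(z')-f(z))/h}\big),\qquad t\ge1 .
\end{equation}
The bound $Ch^{-d/2}$ follows from Nash's inequality, since the drift has bounded divergence. Reversibility gives the exponential factor.
\end{itemize}

\begin{lem}\label{ld}
Let $\eta,A>0$ and let $J$ be an interval of length $\tO(1)$. Outside an event of probability $\tO(e^{-2A/h})$, the flow on $J$ is $\eta$-close to a control of action at most $A$.
\end{lem}
\begin{proof}
Let $A_n$ be the infimum of the actions of the controls to which the $n$-th step is $\eta$-close, truncated at $A$. These variables are independent, and $\P(A_n>A')=\tO(e^{-2A'/h})$ for each $A'>0$. Also $\P(A_n>0)\le e^{-c/h}$, because a control of small action produces a step close to that of $w=0$. Splitting $[0,A]$ into small intervals gives $\E e^{2\lambda A_n/h}\le1+e^{-c'/h}$ for each fixed $0<\lambda<1$. Hence $\P(\sum A_n\ge A)\le2e^{-2\lambda A/h}$.
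\end{proof}

The \emph{gain} of an orbit on $[t_1,t_2]$ is $f(z(t_2))-f(z(t_1))$.

\begin{lem}\label{gain}
Given $\varepsilon,A>0$, there is $\eta>0$ with the following property. If a sequence of steps, of any length, is $\eta$-close to $w$ and $\A(w)\le A$, then the gain of any orbit on any real interval $[t_1,t_2]$ is at most $\A(w|_{[t_1,t_2]})+\varepsilon$.
\end{lem}
\begin{proof}
Choose $\chi$ with $0\le\chi'\le1$ and $|\chi(v)-v|\le\varepsilon/4$, constant near each critical value. Away from the critical points, $\phi_1$ decreases $f$ by a definite amount. So there is $A_0>0$ such that, for small $\eta$, a step of action at most $A_0$ does not increase $\chi\circ f$. There are at most $A/A_0$ other steps, and two incomplete ones. By \eqref{energy}, each of these increases $\chi\circ f$ by at most its action plus $C\eta$.
\end{proof}

Let $Y$ be the largest gain of any orbit of the stochastic flow within an interval of length $\tO(1)$. The two lemmas give $\P(Y>A)=\tO(e^{-2A/h})$ for every $A$. Since $Y$ is bounded,
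\begin{equation}\label{Y}
\E e^{2Y/h}=\tO(1).
\end{equation}

\subsection{Quiet steps}

Fix $\varepsilon_0>0$ smaller than a tenth of every gap between critical values. Fix an open neighborhood $U$ of the attractor $\Sigma_p$ such that $\overline U\subset O_p$ and $\phi_t\overline U\subset U$ for $t>0$. It can be taken arbitrarily small. The gradient flow shows that $U\cap f^c\subset O_p\cap f^c$ induces isomorphisms in homology.

Near each critical point $z$, take coordinates in which the local unstable and stable manifolds are the two factors. Let the \emph{box} $Q_z$ be a product of two balls, of radius much smaller than $\varepsilon_0$. We require $Q_z\subset U$ if $z$ has index at most $p$, and $Q_z\cap\overline U=\emptyset$ otherwise. A step is \emph{quiet} if it is $\eta_0$-close to the zero control, and \emph{noisy} otherwise. A step of the stochastic flow is noisy with probability at most $e^{-c/h}$. For small boxes and small $\eta_0$, the following properties hold.
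\begin{description}
\item[(Q1)] A quiet step maps $\overline U$ into $U$ and acts as the identity on $H_p(U)$. The image stays in $U$ throughout the next step if that step is quiet.
\item[(Q2)] In a run of quiet steps, an orbit gains less than $\varepsilon_0$, and only a bounded number of its steps start outside the boxes. No quiet step goes from one box to another. (Use the function $\chi\circ f$ of Lemma~\ref{gain}.)
\item[(Q3)] If two orbits stay in a box during $\Lambda$ quiet steps, their difference $(\Delta^u,\Delta^s)$ satisfies $|\Delta^s|\le|\Delta^u|+Ce^{-c\Lambda}$ at the end and $|\Delta^u|\le|\Delta^s|+Ce^{-c\Lambda}$ at the beginning. The graph transform of a quiet step preserves the $C^1$ graphs of slope at most $1$ over the unstable ball, and contracts their uniform distance by $e^{-c}$. The same holds for the inverse step and the stable ball.
\end{description}
Property (Q3) is the Hadamard--Perron construction \cite[Section 6.2]{KH}.

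\subsection{Blocks}

Let $L=\lceil e^{1/\sqrt h}\rceil$. This number is $\tO(1)$ and exceeds every power of $1/h$. The intervals $[nL,(n+1)L]$ are called \emph{periods}, and a period is quiet if all its steps are.

\begin{lem}\label{return}
Fix integers $n,R_1\ge1$. Consider the event that the first and last periods of $[0,nL]$ are quiet, that $[0,nL]$ contains at most $R_1$ noisy steps, and that $\xi_{0,nL}\overline U\not\subset U$. Its probability is $O(e^{-K/h})$ for every $K$.
\end{lem}
\begin{proof}
Take an orbit from $\overline U$ to $M\setminus U$. By (Q2), after removing at most $R_2=R_2(R_1)$ steps it consists of at most $R_2$ sojourns, that is, runs of quiet steps starting in one box. By (Q1) the orbit is in $\overline U$ during the first period and outside $U$ during the last. So it has a sojourn of length at least $L/2R_2$ in a box of index at most $p$, and a later one in a box of index greater than $p$.

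Let $\Lambda_l=\lceil h^{-2l}\rceil$. For some $1\le l\le R_2+1$, no sojourn has length in $[\Lambda_l,\Lambda_{l+1}[$. Among the sojourns of length at least $\Lambda_{l+1}$, two consecutive ones are in boxes of indices $i<j$. Let $m$ be the start of the last step of the first, and $m'$ the start of the second. Then $1\le m'-m\le C\Lambda_l$. There are $\tO(1)$ choices for $l,m,m'$ and the two boxes. We fix one and put $\delta=e^{-c\Lambda_{l+1}}$.

By (Q3), the possible positions at time $m$ after such a sojourn are covered by $C\delta^{-i}$ balls of radius $\delta$, determined by the noise before $m$. The possible positions at time $m'$ are covered by $C\delta^{-(d-j)}$ such balls, determined by the noise after $m'$. By Markov's inequality, $\mathrm{Lip}(\xi_{m,m'})\le\delta^{-1/2d}$ outside an event of probability at most $\delta^{1/4d}$. When this bound holds, $\xi_{m,m'}$ must send a center of the first family within $2\delta^{1-1/2d}$ of a center of the second. By independence and \eqref{heat}, this has probability at most
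\[
Ch^{-d/2}\,\delta^{-i}\,\delta^{-(d-j)}\,\delta^{d-1/2}\le Ch^{-d/2}\delta^{1/2}.
\]
Since $\delta\le e^{-c/h^4}$, the lemma follows.
\end{proof}

Let $q_h\le e^{-c/h}$ be the probability that a period is not quiet. Condition the first period to be quiet, and cut the time axis between any two consecutive quiet periods. The resulting \emph{blocks} are independent and identically distributed. Each begins and ends with a quiet period. With probability $1-q_h$ a block is \emph{trivial}, that is, a single quiet period.

A block has more than $R_1$ noisy steps with probability $\tO(e^{-cR_1/h})$, and otherwise it has at most $2R_1+1$ periods. By Lemma~\ref{return}, a block therefore maps $\overline U$ into $U$, outside an event of probability $O(e^{-K/h})$ for every $K$. It then induces a linear map
\[
G:H_p(U)\to H_p(U),\qquad H_p(U)=V_p\cap\ker\partial .
\]
On the exceptional event we set $G=\mathrm{Id}$. With probability $1-o(1)$, no exceptional block starts before time $e^{R/h}$.

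\section{Crossings}\label{s3}

In Sections~\ref{s3} and~\ref{s4} we fix critical points $x,y$ of indices $p,p+1$, with $a=f(x)<b=f(y)$. We write $\ell=b-a$ and $\rho=\rho(x,y)$. A quantity is \emph{negligible} if it is $O(e^{-(2\ell+c)/h})$ for some $c>0$. An event is negligible if its probability is.

\subsection{The crossing number}

Consider the discs
\[
D^u=W^u(x)\cap\{f\ge a-3\varepsilon_0\},\qquad D^s=W^s(y)\cap\{f\le b+3\varepsilon_0\}.
\]
The orientations of $W^u(x)$ and $W^u(y)$ orient $D^u$ and coorient $D^s$. Let $I=[s,t]$, and suppose that no orbit gains more than $\ell+\varepsilon_0$ within $I$ and that $\xi_{s,t}D^u\cap D^s=\emptyset$. The \emph{crossing number} $\cro_I\in\Z$ is the intersection number of $D^s$ with the trace
\[
I\times D^u\to M,\qquad (r,z)\mapsto\xi_{s,r}z .
\]
It is well defined, since each of the two chains misses the boundary of the other. In all other cases we put $\cro_I=0$. The dimensions of the discs add up to $d-1$, so the covering argument of Lemma~\ref{return} shows that $\xi_{s,t}D^u\cap D^s=\emptyset$ almost surely.

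\begin{lem}\label{entry}
Let $\hat x\in\ker\partial$, over $\Z$ or $\F$, be the sum of $x$ and of lower terms. Suppose that a block $I$ maps $\overline U$ into $U$ and that its gains are at most $\ell+\varepsilon_0$. Then
\[
G\hat x-\hat x=\partial(\cro_I\,y+v)\quad\text{for some }v\in V^b .
\]
\end{lem}
\begin{proof}
The disc $D^u$ generates the homology of the pair $(U\cap f^{a+\varepsilon_0},U\cap f^{a-2\varepsilon_0})$. So $\hat x$ is represented by a cycle $D^u+Z$ with $Z\subset U\cap f^{a-2\varepsilon_0}$. The trace of this cycle is a chain in $f^{b+2\varepsilon_0}$ whose boundary lies in $U$ and represents $G\hat x-\hat x$. After a small perturbation the trace lies in $O_{p+1}$, and so defines an element of $V_{p+1}^{b+2\varepsilon_0}$. Its coefficient on $y$ is its intersection number with $D^s$. The trace of $Z$ stays below level $b$ and does not contribute.
\end{proof}

The aim of Sections~\ref{s3} and~\ref{s4} is the following result.

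\begin{prop}\label{block}
Outside a negligible event, the crossing number of a block is $0$ or $-\sgn\gamma$ for an instanton $\gamma$ from $x$ to $y$. It is nonzero with probability $(n(x,y)+o(1))L\rho$.
\end{prop}

We shall need to move the discs slightly. Let $\Theta_e$ be the time-one flow of $Xe$. \emph{In the rest of this section, $D^u$ and $D^s$ may be replaced by $\Theta_eD^u$ and $\Theta_{e'}D^s$ with $|e|,|e'|\le h$. All estimates are uniform in $(e,e')$.}

\subsection{Crossings follow instantons}

An instanton $\gamma$ from $x$ to $y$ solves \eqref{ctrl} with the control $u_\gamma=2X^*\nabla f(\gamma)$, and $\A(u_\gamma)=\ell$. The control determines the parametrized instanton. Indeed, two instantons with the same control are orbits of the same steps, which are quiet in the far past. There both lie in the local stable manifold of $x$, so $\Delta^u=0$, and (Q3) gives $\Delta^s=0$. Consequently $\|u_\gamma-u_{\gamma'}(\cdot-\sigma)\|_{L^2}$ is small only if $\gamma'=\gamma$ and $\sigma$ is small.

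\begin{lem}\label{follow}
For every $\eta_1>0$ there is $\eta>0$ with the following property. Let a sequence of steps be $\eta$-close to a control $w$, extended by zero, with $\A(w)\le\ell+\eta$. Let an orbit $z$ be within $\eta$ of $D^u$ at time $s$ and within $\eta$ of $D^s$ at a real time $r>s$. Then there are an instanton $\gamma$ from $x$ to $y$ and $\sigma\in[s+1/\eta_1,r-1/\eta_1]$ such that
\[
\|w-u_\gamma(\cdot-\sigma)\|_{L^2(\R)}\le\eta_1,\qquad \sup_{[s,r]}\operatorname{dist}\big(z,\gamma(\cdot-\sigma)\big)\le\eta_1 .
\]
\end{lem}
\begin{proof}
Consider a sequence of such data with $\eta\to0$. We have $f\le a$ on $D^u$ and $f\ge b$ on $D^s$, with equality only at $x$ and $y$. Apply Lemma~\ref{gain} on $[s,t_1]$, $[t_1,t_2]$ and $[t_2,r]$. This shows that $z(s)\to x$, that $z(r)\to y$, that the action outside $[s,r]$ tends to $0$, and that
\begin{equation}\label{tight}
f(z(t_2))-f(z(t_1))=\A(w|_{[t_1,t_2]})+o(1)
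\end{equation}
uniformly in $t_1\le t_2$. Extend $z$ by constants outside $[s,r]$.

Let $v\in\,]a,b[$ be a regular value, and shift time so that $f(z(0))=v$. Along a subsequence, $w$ converges weakly to some $w_\infty$, and $z$ converges locally uniformly to a solution $z_\infty$ of \eqref{ctrl} with control $w_\infty$. By \eqref{tight} and lower semicontinuity, the gain of $z_\infty$ on each interval is at least the action of $w_\infty$ there. Then \eqref{energy} forces $w_\infty=2X^*\nabla f(z_\infty)$, so that $\dot z_\infty=\nabla f(z_\infty)$.

Do this for one $v$ in each gap between critical values in $[a,b]$. By \eqref{tight}, $f(z)$ is nondecreasing up to $o(1)$. Hence two limit lines on which $f$ takes a common value coincide up to a shift. The critical values being distinct, the limit lines form a broken gradient line from $x$ to $y$. By transversality the index increases strictly along each piece, so there is a single piece $\gamma$.

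Since $\A(u_\gamma)=\ell$, the controls converge strongly. On the two tails the action is small, and $f(z)$ is close to $a$ or to $b$. A step of small action which hardly changes $f$ starts near a critical point. So the tails stay near $x$ and $y$, and the orbits converge uniformly. The statement on $\sigma$ follows from $z(s)\to x$ and $z(r)\to y$.
\end{proof}

The next lemma shows that near an instanton the crossing number is decided by the sign of one real number.

\begin{lem}\label{gap}
There are integers $T_0<T_1$ and $\eta_2>0$ such that the following holds for small $h$. Let the steps on $I=[s,t]$ be $\eta_2$-close to $u_\gamma(\cdot-\sigma)$, with $s+T_1\le\sigma\le t-T_1$. Put $m=\lfloor\sigma\rfloor-T_0$ and $m'=\lfloor\sigma\rfloor+T_0$. Then the steps outside $[m,m']$ are quiet.

Let $\mathcal U\subset Q_x$ be the graph transform of $D^u$ from time $s$ to time $m$, and let $\mathcal S\subset Q_y$ be the backward graph transform of $D^s$ from $t$ to $m'$. There is a number $\theta$, determined by $\gamma,\sigma,\mathcal U,\mathcal S$ and the steps in $[m,m']$, and Lipschitz in $(\mathcal U,\mathcal S)$ for the uniform distance, such that
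\[
\operatorname{dist}(\xi_{m,m'}\mathcal U,\mathcal S)\le C|\theta|,\qquad
\cro_I=\begin{cases}0&\text{if }\theta<0,\\-\sgn\gamma&\text{if }\theta>0.\end{cases}
\]
\end{lem}
\begin{proof}
By the second identity of Hypothesis~\ref{H2}, the linearization of \eqref{ctrl} along $\gamma$, with control $u_\gamma$, is $\nabla_t\zeta=-\operatorname{Hess}f\,\zeta$. This is the adjoint of the linearization of $\dot z=\nabla f$. So the spaces $E^u,E^s$ of solutions decaying at $-\infty$ and at $+\infty$ are the orthogonal complements of $TW^s(x)$ and $TW^u(y)$. By transversality,
\[
T_\gamma M=E^u\oplus\R\dot\gamma\oplus E^s,\qquad \dim E^u=p,\qquad \dot\gamma\perp E^u\oplus E^s .
\]

Let $n=\lfloor\sigma\rfloor$. Choose $T_0$ so large that, outside $[m,m']$, the controlled steps are $\eta_0/2$-close to the zero control and $\gamma(\cdot-\sigma)$ is deep inside the boxes. Require also that the linearized flow carry the planes of slope at most $1$ at times $m$ and $m'$ to planes close to $E^u$ and $E^s$ at time $n$. If $\eta_2$ is small and $T_1$ is large, then by (Q3) the graphs $\mathcal U,\mathcal S$ pass close to $\gamma(m-\sigma)$ and $\gamma(m'-\sigma)$. In a fixed small chart around $\gamma(n-\sigma)$, their images $\mathcal U_n,\mathcal S_n$ at time $n$ are then graphs of small slope over $E^u$ and $E^s$. By the contraction principle there is a unique $\theta$ for which $\mathcal U_n$ meets $\mathcal S_n+\theta\dot\gamma$. It has the stated Lipschitz and distance properties.

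By Lemma~\ref{follow}, every orbit from $D^u$ at time $s$ to $D^s$ at time $t$ stays close to $\gamma(\cdot-\sigma)$. Such an orbit therefore exists exactly when $\theta=0$. Join two sequences of steps by geodesic interpolation. They remain $C\eta_2$-close to the control, so the preceding discussion applies along the deformation. The change of $\cro_I$ is the intersection number of the moving graphs $\mathcal U_n$ and $\mathcal S_n$. It equals $\epsilon$ times the change of $\mathbf 1_{\{\theta>0\}}$, where $\epsilon=\pm1$ compares the orientation of $\R\dot\gamma\oplus E^u$ with that of $(E^s)^\perp=TW^u(y)$. The Morse sign makes the same comparison with the outward vector $-\dot\gamma$. Hence $\epsilon=-\sgn\gamma$.

It remains to find one sequence with $\theta<0$ and $\cro_I=0$. Take the control $(1-\lambda)u_\gamma(\cdot-\sigma)$ with $\lambda>0$ small and fixed. Its action is less than $\ell$, so $\cro_I=0$. The first variation of an orbit solves $\nabla_t\zeta+\operatorname{Hess}f\,\zeta=-2\lambda\dot\gamma$, whence $\frac d{dt}\langle\zeta,\dot\gamma\rangle=-2\lambda|\dot\gamma|^2$. Integrating from $-\infty$ and from $+\infty$, as in Melnikov's method, gives
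\[
\theta\,|\dot\gamma(n-\sigma)|^2=-2\lambda\ell+O(\lambda^2)+O(e^{-cT_1}).
\]
This is negative once $T_1$ is large.
\end{proof}

For an interval $J$ of length $\tO(1)$, let $\mathcal G(J)$ be the event that the flow on $J$ is $\eta$-close to a control of action at most $\ell+\eta$. Its complement has probability $\tO(e^{-2(\ell+\eta)/h})$. We fix $\eta$ so small that the following holds on $\mathcal G(J)$. All gains are less than $\ell+\varepsilon_0$. If $\cro_I\ne0$ for some $I\subset J$, then the flow on $J$ is $\eta_2$-close to some $u_\gamma(\cdot-\sigma)$, and Lemma~\ref{gap} applies to $I$. In that case $\cro_I=-\sgn\gamma$ and all noisy steps of $J$ lie in $[m,m']$. There is at least one noisy step, by (Q2).

\subsection{Locality in time}

Let $T=\lfloor\varepsilon/h\rfloor$, where $\varepsilon>0$ is a small constant fixed in Section~\ref{s4}.

\begin{lem}\label{local}
Let $I=[-i,j]$ and $I'=[-i',j']$ contain $[0,1]$ and have length $\tO(1)$. Assume that $\min(i,T)=\min(i',T)$ and $\min(j,T)=\min(j',T)$. Then the event that the step $[0,1]$ is noisy and $\cro_I\neq\cro_{I'}$ is negligible, uniformly in $I,I'$. If $i,j\ge T$, the two crossing numbers may use different translates of the discs.
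\end{lem}
\begin{proof}
Work on $\mathcal G(I\cup I')$. One of the two numbers is nonzero, so $0\in[m,m']$, and Lemma~\ref{gap} applies to both intervals. By (Q3), the two pairs of graphs differ by at most $\delta=Ce^{-cT}$. The two values of $\theta$ have opposite signs, so both are $O(\delta)$. Hence $\operatorname{dist}(\xi_{m,m'}\mathcal U,\mathcal S)\le C\delta$, while $\mathrm{Lip}(\xi_{m,m'})\le C$.

There are boundedly many values of $m$. For each of them, $\mathcal U$, $\xi_{m,m'}$ and $\mathcal S$ depend on disjoint parts of the noise. We have $f\le a+Ch+Y_1$ on $\mathcal U$ and $f\ge b-Ch-Y_2$ on $\mathcal S$, where $Y_1$ and $Y_2$ are the largest gains in $I$ before $m$ and after $m'$. Cover the graphs by $C\delta^{-p}$ and $C\delta^{-(d-p-1)}$ balls of radius $\delta$. By \eqref{heat} and \eqref{Y}, the probability is at most
\[
Ch^{-d/2}\,\delta^{-(d-1)}\delta^d\;\E e^{-2(\ell-Y_1-Y_2)/h}=\delta\,\tO(e^{-2\ell/h}).\qedhere
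\]
\end{proof}

Let $\pi(i,j)$ be the probability that $\cro_{[-i,j]}\ne0$ and that $[0,1]$ is the first noisy step of $[-i,j]$. Let $\varpi$ be $\pi(T,T)$ for the untranslated discs. By Lemma~\ref{local}, $\pi(i,j)$ depends only on $\min(i,T)$ and $\min(j,T)$, up to a negligible error. By stationarity, $\P(\cro_{[0,t]}\ne0)=\sum_{i=0}^{t-1}\pi(i,t-i)$. Subtracting two such sums gives
\begin{equation}\label{slope}
\P(\cro_{[0,2T+1]}\ne0)-\P(\cro_{[0,2T]}\ne0)=\varpi+\text{negligible}.
\end{equation}

Now consider the block starting at time $0$. Outside a negligible event it lies in $J=[0,R_1L]$ for a large constant $R_1$, and $\mathcal G(J)$ holds. If it is not trivial, its first noisy step starts at some $n\in[L,2L[$, and it contains $[n-L,n+L]$. By Lemma~\ref{local}, up to a negligible event, its crossing number is therefore nonzero exactly when some $n\in[L,2L[$ satisfies the following condition: $\cro_{[n-T,n+T]}\ne0$, and the first noisy step of $[n-T,n+T]$ starts at $n$. On $\mathcal G(J)$ these $L$ events are disjoint, and each implies that the first period is quiet. Hence
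\begin{equation}\label{blockrate}
\P(\text{a block has nonzero crossing number})=\frac{L\varpi}{1-q_h}+\text{negligible}.
\end{equation}

\section{The rate of an instanton}\label{s4}

\subsection{The Witten Laplacian}

We use the following results of Helffer and Sj\"ostrand \cite{HS}, valid under Hypothesis~\ref{H1}; see also the account in \cite[Section 3]{CLM}. Let $d_{Ag}$ be the distance of the metric $|\nabla f|^2g$. Then $d_{Ag}(z,z')\ge|f(z)-f(z')|$, with equality exactly when a possibly broken gradient line joins $z$ and $z'$. The operator $\Delta=\Delta_{f,h}$ has no spectrum in $[e^{-c/h},ch]$. The range of its spectral projector $\Pi$ on $[0,ch]$ has an orthonormal basis $(\psi_z)$ indexed by the critical points, the degree of $\psi_z$ being the index of $z$. The form $\psi_z$ and its derivatives are $\tO(e^{-d_{Ag}(z,\cdot)/h})$. Near $z$,
\begin{equation}\label{wkb}
\psi_z=(\pi h)^{-d/4}(\omega_z+O(h))\,e^{-d_{Ag}(z,\cdot)/h},
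\end{equation}
where $\omega_z(z)$ is $|\det\operatorname{Hess}f(z)|^{1/4}$ times the volume form of $T_zW^u(z)$. Finally,
\begin{equation}\label{hs}
\langle d_{f,h}\psi_x,\psi_y\rangle=\Big(\frac h\pi\,\frac{H(y)}{H(x)}\Big)^{1/2}\big(\kappa(x,y)+o(1)\big)e^{-\ell/h}.
\end{equation}

\begin{lem}\label{semi}
There is $c_0>0$ such that $\|e^{-f/h}e^{-t\Delta/2h}(1-\Pi)e^{f/h}\|_{L^2\to L^2}=\tO(1)\,e^{-c_0t}$, uniformly for $t\ge0$.
\end{lem}
\begin{proof}
It suffices to replace $f$ in the weights by $\varphi=(1-\lambda)\chi\circ f$, where $\lambda>0$ is small and $\chi$ is as in Lemma~\ref{gain}, provided that $c_0$ does not depend on $\varphi$. The operator $P=e^{-\varphi/h}\Delta e^{\varphi/h}$ has real part $\Delta-|\nabla\varphi|^2$. It equals $\Delta$ near the critical points, and $|\nabla f|^2-|\nabla\varphi|^2>0$ at all other points.

Let $\Pi_0$ be the orthogonal projector on the span of the $\psi_z$, each cut off to a neighborhood of $z$ where $\varphi$ is constant. Then $P\Pi_0$ and $\Pi_0P$ are exponentially small. The harmonic approximation gives $\operatorname{Re}P\ge4c_0h$ on $\ker\Pi_0$ for small $h$, with $c_0$ depending only on the Hessians. So, for $t\le1$, the operator $e^{-tP/2h}$ is exponentially close to the direct sum of $\Pi_0$ and of an operator of norm at most $e^{-2c_0t}$. In particular the resolvent of $e^{-P/2h}$ is bounded on the circle of radius $e^{-c_0}$. Since $P$ is similar to $\Delta$, the Riesz projector of the interior of this circle is $e^{-\varphi/h}(1-\Pi)e^{\varphi/h}$. Cauchy's formula for the powers of $e^{-P/2h}$ gives the claim.
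\end{proof}

\subsection{The mean crossing number}

Let $e,e'$ be independent of each other and of the noise. We take each to be $h$ times a random vector with a fixed smooth density supported in the unit ball. Crossing numbers now refer to $\Theta_eD^u$ and $\Theta_{e'}D^s$, and $\P,\E$ include the average over $(e,e')$.

\begin{prop}\label{meancr}
If $\varepsilon$ is small enough and $\mathcal G=\mathcal G([0,2T+1])$, then
\[
\E\big[(\cro_{[0,2T+1]}-\cro_{[0,2T]})\mathbf 1_{\mathcal G}\big]=-(\kappa(x,y)+o(1))\,\rho .
\]
\end{prop}
\begin{proof}
The map $e\mapsto\Theta_ez$ is a submersion near $e=0$ for each $z$. So the average of $\int_{\Theta_eD^u}\omega$ equals $\langle\zeta,\omega\rangle_{L^2}$ for a smooth $p$-form $\zeta$. Likewise, the average intersection number of a smooth chain with $\Theta_{e'}D^s$ is the integral over this chain of a smooth $(p+1)$-form $\beta$, which is closed on $f^{b+2\varepsilon_0}$. Each $C^k$ norm of $\zeta$ and $\beta$ is bounded by a power of $1/h$. Consider
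\[
K_t=-\int_0^t\langle\zeta,\xi_s^*\iota_{\nabla f}\beta\rangle\,ds+\sqrt h\sum_\alpha\int_0^t\langle\zeta,\xi_s^*\iota_{X_\alpha}\beta\rangle\circ dB^\alpha_s .
\]
For a piecewise linear noise, this is the averaged integral of $\beta$ over the trace of the disc. By Stokes' formula and the Wong--Zakai theorem for flows \cite{Kun}, $K_t$ is therefore the average of $\cro_{[0,t]}$ over $(e,e')$, almost surely on $\mathcal G$.

The moment bound and Burkholder's inequality give $\|K_t\|_{L^q}\le h^{-C}e^{C_q(1+t)}$. Choose $q$ with $(1-1/q)(\ell+\eta)>\ell+\eta/2$, and then $\varepsilon$ with $3C_q\varepsilon<\eta/2$. By H\"older's inequality, $\E[K_t\mathbf 1_{\mathcal G^c}]$ is negligible for $t\le2T+1$. It thus suffices to compute $\frac d{dt}\E K_t$ for $t\in[2T,2T+1]$.

The drift of $K_t$ in It\^o form is $-\frac12\langle\zeta,\xi_t^*(hd^*+2\iota_{\nabla f})\beta\rangle$, and $hd^*+2\iota_{\nabla f}=e^{f/h}d_{f,h}^*e^{-f/h}$. By \eqref{mean},
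\[
\tfrac d{dt}\E K_t=-\tfrac12\big\langle e^{f/h}\zeta,\ e^{-t\Delta/2h}d_{f,h}^*e^{-f/h}\beta\big\rangle .
\]
We have $f\le a+Ch$ on the support of $\zeta$ and $f\ge b-Ch$ on that of $\beta$. By Lemma~\ref{semi}, the range of $1-\Pi$ contributes $\tO(e^{-2\ell/h})e^{-c_0t}$, which is negligible.

Expand the remaining part in the basis $(\psi_z)$, writing $e^{-t\Delta/2h}$ as a power series in $d_{f,h}$ and $d^*_{f,h}$. Since $f=a-d_{Ag}(x,\cdot)$ on $D^u$ and $f=b+d_{Ag}(y,\cdot)$ on $D^s$, we have
\[
\langle e^{f/h}\zeta,\psi_z\rangle=\tO(e^{(a-d_{Ag}(x,z))/h}),\qquad
\langle\psi_z,e^{-f/h}\beta\rangle=\tO(e^{-(b+d_{Ag}(z,y))/h}).
\]
Also $\langle d_{f,h}\psi_z,\psi_{z'}\rangle=\tO(e^{-d_{Ag}(z,z')/h})$. So each term is $\tO(e^{-(\ell+D)/h})$, where $D$ is the Agmon length of a chain of critical points from $x$ to $y$, and the long chains sum geometrically. No gradient line from $x$ to $y$ is broken at a third critical point. Hence every chain other than $(x,y)$ has $D\ge\ell+c$, and these chains contribute negligibly.

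For the chain $(x,y)$, formula \eqref{wkb} and Laplace's method give
\[
\langle e^{f/h}\zeta,\psi_x\rangle\sim(\pi h)^{\frac p2-\frac d4}H(x)^{-\frac12}e^{a/h},\qquad
\langle\psi_y,e^{-f/h}\beta\rangle\sim(\pi h)^{\frac d4-\frac{p+1}2}H(y)^{\frac12}e^{-b/h}.
\]
Translations of size $h\ll\sqrt h$ do not affect these equivalents. Their product with \eqref{hs} is $2(\kappa(x,y)+o(1))\rho$.
\end{proof}

\subsection{Separating the instantons}

Proposition~\ref{meancr} gives only a signed sum over the instantons. To isolate one of them, we block the others.

\begin{lem}\label{model}
Let $\gamma$ be an instanton from $x$ to $y$. There are data $(f',g',X')$ on $M$ which satisfy Hypotheses \ref{H1} and \ref{H2}, which equal $(f,g,(X,0))$ near $\overline\gamma$, and for which $\gamma$ is the only instanton from $x$ to $y$.
\end{lem}
\begin{proof}
Fix a regular value $v\in\,]a,b[$. Where another instanton crosses level $v$, take a small flow box with coordinates $(s,z',z'')\in\R\times\R^p\times\R^{d-p-1}$, in which $f=v+s$ and the gradient lines are the $s$-lines. By transversality, we can arrange that the points joined to $y$ by a possibly broken gradient line form $\{z''=0\}$, and that those joined to $x$ form $\{z'=0\}$. All these flow boxes occupy the same range of levels, and they avoid $\gamma$.

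Change the metric so that it is Euclidean near the center, keeping the $s$-lines orthogonal to the levels. There, create a pair of critical points of indices $p,p+1$ on the $s$-axis as in \cite[Lemma 8.2]{Mil}. The new function depends only on $s,|z'|,|z''|$, and its Hessian at the new points is negative in $z'$ and positive in $z''$. The sets $\{z'=0\}$ and $\{z''=0\}$ remain invariant. Within the flow box they contain, respectively, the stable and the unstable manifolds of the new points. A possibly broken line from $x$ to $y$ through the flow box would thus have to follow the axis, along which the new function is not monotone. So $\gamma$ is now the only possibly broken line from $x$ to $y$.

This property persists under small perturbations away from $\overline\gamma$. Every other gradient line leaves a fixed neighborhood of $\overline\gamma$, so a generic perturbation of this kind restores Hypothesis~\ref{H1}.

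Finally, let $\tilde X$ satisfy Hypothesis~\ref{H2} for $g'$. Choose $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ near $\overline\gamma$ and $g'=g$ on the support of $\chi_1$. Then $X'=(\chi_1X,\chi_2\tilde X)$ satisfies Hypothesis~\ref{H2}, because $\chi_1d\chi_1+\chi_2d\chi_2=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{block}]
The first assertion was proved in Section~\ref{s3}. By \eqref{blockrate}, it remains to show that $\varpi=(n(x,y)+o(1))\rho$.

Let $\cro^\gamma$ be the crossing number for the data of Lemma~\ref{model}. Choose $\varepsilon$ small enough for each of these finitely many systems. In the system attached to $\gamma$ one has $\kappa=\sgn\gamma$, and $\cro^\gamma\in\{0,-\sgn\gamma\}$ on its event $\mathcal G$. Proposition~\ref{meancr} therefore gives
\begin{equation}\label{one}
\P(\cro^\gamma_{[0,2T+1]}\ne0)-\P(\cro^\gamma_{[0,2T]}\ne0)=(1+o(1))\rho .
\end{equation}

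Drive the original system and all the modified ones by the same Brownian motion, adding zero vector fields where needed. Apply Lemma~\ref{ld} to their disjoint union. Outside a negligible event, all the flows on $[0,2T+1]$ are then close to one control $w$ of action barely larger than $\ell$. Suppose that in one of the systems an orbit goes from $D^u$ to $D^s$. By Lemma~\ref{follow}, $w$ is close to a translate of $u_\gamma$ for a unique $\gamma$, and all such orbits, in all the systems, stay close to $\overline\gamma$. Near $\overline\gamma$ the original system agrees with the one attached to $\gamma$. An intersection number depends only on a neighborhood of the intersection. Hence $\cro^\gamma=\cro$, and $\cro^{\gamma'}=0$ for $\gamma'\ne\gamma$.

So, for $t\le2T+1$, we have $\P(\cro_{[0,t]}\ne0)=\sum_\gamma\P(\cro^\gamma_{[0,t]}\ne0)$ up to a negligible error. Now \eqref{slope} and \eqref{one} give the value of $\varpi$.
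\end{proof}

\section{Induction on the lengths of the bars}\label{s5}

\subsection{The constants $\nu_k$}

\begin{lem}\label{pos}
The recursion \eqref{nu} is well defined, and $\nu_k>0$ for $1\le k\le N$.
\end{lem}
\begin{proof}
Let $D_{ij}=n(x_i,y_j)\bmod2$ for $i,j\le N$. After subtracting cycles, we may assume that each $\hat y_j$ lies in the span of $y_1,\dots,y_N$. So the filtered two-term complex $y_j\mapsto\sum_iD_{ij}x_i$ has the bars $[a_i,b_i[$, $i\le N$. Its differential lowers the filtration by at least $\ell_1$. It follows that $D_{11}=1$, that $D_{i1}=1$ implies $a_i\le a_1$, and that $D_{1j}=1$ implies $b_j\ge b_1$. In particular $\nu_1>0$.

Gaussian elimination with pivot $D_{11}$ is thus a filtered change of bases. It splits off the first bar, and leaves the matrix $(D_{ij}+D_{i1}D_{1j})_{i,j>1}$ with the remaining bars. An entry of this matrix is nonzero only if $n^{(1)}_{ij}>0$. The argument can now be repeated.
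\end{proof}

\subsection{Products of random matrices over $\F$}

Let $G_{ij}$ be the coefficient of $\hat x_j$ in $G\hat x_i$, and put $\Gamma=G-\mathrm{Id}$. The vector $\Gamma\hat x_i$ is a boundary, so $\Gamma_{ij}=0$ for $j>N$. For $j\le N$ put
\[
\rho_{ij}=L\rho(x_i,y_j)=B_j/A_i,\qquad A_i=H(x_i)e^{-2a_i/h},\quad B_j=\tfrac L{2\pi}H(y_j)e^{-2b_j/h}.
\]
When $a_i<b_j$, Lemma~\ref{entry} shows that $\Gamma_{ij}$ is the crossing number of the pair $(x_i,y_j)$ modulo $2$, outside an event which is negligible for this pair. Proposition~\ref{block} gives
\begin{equation}\label{input}
\P(\Gamma_{ij}=1)=(n(x_i,y_j)+o(1))\,\rho_{ij}.
\end{equation}
This also holds when $a_i>b_j$, since then $n(x_i,y_j)=0$ and $\rho_{ij}\to\infty$.

For uniformity of notation, set $B_j=e^{-K_0/h}$ for $j>N$, with $K_0$ very large compared with $R$ and $\sup|f|$, and keep the definition $\rho_{ij}=B_j/A_i$. Write $\rho_i=\rho_{ii}$, and let $\rho_{>k}=\max_{i>k}\rho_i$, with $\max\emptyset=0$. Then
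\[
\rho_{il}\rho_{lj}=\rho_{ij}\rho_l,\qquad 1\gg\rho_1\gg\dots\gg\rho_N\gg\rho_{>N},\qquad \rho_{>N}\,e^{R/h}\to0 .
\]
In this subsection time is counted in blocks. Let $G(t)$ be the product of $t$ independent copies of $G$. Put $\Gamma(t)=G(t)-\mathrm{Id}$ and $\tau_i(t)=\min(t,1/\rho_i)$.

\begin{prop}\label{induc}
Let $1\le k\le N$. Let $t=t(h)\ge1$ satisfy $\rho_{>k}t\to0$ and, if $k\ge2$, $\liminf\rho_kt>0$.
\begin{description}
\item[a)] For all $i,j$, \ $\P(\Gamma_{ij}(t)=1)=O\big(\rho_{ij}\min(\tau_i(t),\tau_j(t))\big)$.
\item[b)] For $i\le N$, \ $\P(G_{ii}(t)=1)=e^{-\nu_i\rho_it}+o(1)$.
\item[c)] If $\rho_kt\to\infty$, then $\P(\Gamma_{ij}(t)=1)=(n^{(k)}_{ij}+o(1))\rho_{ij}t$ for all $k<i,j\le N$ with $b_j-a_i\ge\ell_{k+1}$.
\end{description}
\end{prop}
\begin{proof}
We argue by induction on $k$, in the spirit of the hierarchy of time scales of \cite{FW}. Cut the product into $K\sim t/s$ independent factors of length $(1+o(1))s$. Here $s=1$ if $k=1$, and $s=(\rho_{k-1}\rho_k)^{-1/2}$ otherwise. By \eqref{input} or by induction, each factor satisfies a), b) and c) with $k-1$ in place of $k$.

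An entry $G_{ij}(t)$ is the parity of the number of \emph{open paths} from $i$ to $j$. These are the sequences of $K+1$ indices such that each factor has entry $1$ between the corresponding consecutive indices. The \emph{itinerary} $(i_0,\dots,i_r)$ of a path is obtained by deleting consecutive repetitions.

\medskip\noindent\textbf{Step 1: bounds on itineraries.} In one factor, the diagonal entry at $l$ equals $1$ with probability $o(1)$ if $l<k$, and with probability $1-(\nu_k+o(1))\rho_ks$ if $l=k$. So, for every $l$, the probability of staying at $l$, summed over the possible durations, is $O(\tau_l(t)/\tau_l(s))$. A jump from $l$ to $l'$ is open with probability $O(\rho_{ll'}\min(\tau_l(s),\tau_{l'}(s)))$. The duration of the first stay is determined by the others. For $r\ge1$, the expected number of open paths with a given itinerary from $i$ to $j$ is therefore at most
\begin{equation}\label{itin}
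C^r\rho_{ij}\,\tau_j(t)\ \prod_{0<\mu<r}\rho_{i_\mu}\tau_{i_\mu}(t)\ \prod_{0<\mu\le r}\min\Big(1,\frac{\tau_{i_{\mu-1}}(s)}{\tau_{i_\mu}(s)}\Big).
\end{equation}
All terms of the two products are at most $1$. A term of the first is $o(1)$ if $i_\mu>k$. A term of the second is $o(1)$ if $i_{\mu-1}<\min(k,i_\mu)$. Call these terms \emph{small}. A stretch of an itinerary with no small term has strictly decreasing interior indices, so every $N+2$ consecutive jumps produce a small term.

Summing \eqref{itin} over all itineraries thus gives $O(\rho_{ij}\tau_j(t))$, and the itineraries with a small term contribute $o(\rho_{ij}\tau_j(t))$. Reading the paths backwards gives also the bound $O(\rho_{ij}\tau_i(t))$. The constant path at $i$ fails to be open with probability $O(\rho_i\tau_i(t))$. This proves a), and hence b) for $i>k$.

For $i\le k$, every nonconstant itinerary from $i$ to $i$ has a small term. Up to $o(1)$, $\P(G_{ii}(t)=1)$ is then the probability that the constant path is open. This proves b).

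\medskip\noindent\textbf{Step 2: the leading terms.} Let $i,j$ be as in c), so that $\rho_{ij}t\to0$. The only nonconstant itineraries from $i$ to $j$ without a small term are $(i,j)$ and $(i,k,j)$. Let $S_1$ be the number of factors whose $(i,j)$ entry differs from that of the identity. Let $S_2$ be the number of pairs of factors such that the first has $(i,k)$ entry $1$, the second has $(k,j)$ entry $1$, and all factors between them have $(k,k)$ entry $1$. Both have mean $O(\rho_{ij}t)$.

Given one configuration counted by $S_1$ or $S_2$, the probability that an earlier factor has $(i,i)$ entry $0$, or a later one has $(j,j)$ entry $0$, is $O(\rho_{>k}t)=o(1)$. Also $\P(S_1\ge2)=O((\rho_{ij}t)^2)$. Hence
\[
\Gamma_{ij}(t)=S_1+S_2\bmod2
\]
outside an event of probability $o(\rho_{ij}t)$. This includes the case $i=j$. By induction, $\E S_1=(n^{(k-1)}_{ij}+o(1))\rho_{ij}t$.

If $b_j<b_k$, then $\P(S_2>0)=O(\rho_{ik}t)=o(\rho_{ij}t)$. If $a_i>a_k$, then $\P(S_2>0)=O(\rho_{kj}t)=o(\rho_{ij}t)$. This proves c) in these two cases.

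Suppose now that $a_i<a_k$ and $b_k<b_j$. The induction hypothesis c) then applies to the entries $(i,k)$ and $(k,j)$. Since $\rho_kt\to\infty$, summing a geometric series gives
\[
\E S_2=K\,\frac{(n^{(k-1)}_{ik}+o(1))\rho_{ik}s\ (n^{(k-1)}_{kj}+o(1))\rho_{kj}s}{(\nu_k+o(1))\rho_ks}
=\Big(\frac{n^{(k-1)}_{ik}n^{(k-1)}_{kj}}{\nu_k}+o(1)\Big)\rho_{ij}t .
\]

It remains to check that $S=S_1+S_2$ satisfies $\E S(S-1)=o(\rho_{ij}t)$. Put $\delta=(\rho_{ik}+\rho_{kj})/\rho_k$, which tends to $0$ in the present case. Given two distinct configurations, one of them has a jump in a factor where the other has none. Condition on the latter, and let $D/(\rho_ks)$ be the number of factors it spans. The factors remain independent, and those inside it are conditioned on events of probability $1-o(1)$. So the conditional expected number of configurations with such an additional jump is
\[
O\big(\rho_{ij}t+\delta(1+D)+\delta^2(1+D)^2\big).
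\]
The last two terms account for the configurations that overlap the given one and have one or two additional jumps. Weighted by the probability of the given configuration, $D$ has an exponential tail. Hence $\E S(S-1)=o(\rho_{ij}t)$, and $\P(S\text{ odd})=\E S+o(\rho_{ij}t)$. By \eqref{nu}, this is c).
\end{proof}

Every sequence $1\le t(h)\le e^{R/h}$ has a subsequence to which Proposition~\ref{induc} applies for some $k$. (If $N=0$, then $G=\mathrm{Id}$ and there is nothing to prove.) In a) we have $\rho_{ij}\tau_j(t)\le A_j/A_i$, which tends to $0$ if $a_j>a_i$. Therefore, uniformly for $t\le e^{R/h}$,
\begin{equation}\label{output}
\P\big(G_{ij}(t)=0\text{ whenever }a_j>a_i\big)=1-o(1),\qquad \P(G_{ii}(t)=1)=e^{-r_iLt}+o(1).
\end{equation}

\subsection{Proof of the main results}

We first return from the count of blocks to real time. Let $\bar\lambda=1+O(q_h)$ be the mean number of periods in a block. The variance of this number is $O(q_h)$.

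\begin{lem}\label{clock}
Uniformly in the integer $n$, the list of nontrivial blocks contained in $[0,nL]$ is within $o(1)$, in total variation, of the list of nontrivial blocks among the first $n_0=\lfloor n/\bar\lambda\rfloor$ blocks.
\end{lem}
\begin{proof}
If $q_hn\to0$, both lists are empty with probability $1-o(1)$. So we may assume that $n\to\infty$. Put $\mathsf b(l,j)=\binom ljq_h^j(1-q_h)^{l-j}$. Consider a list of $j$ nontrivial blocks with $j+u$ periods in all. With respect to the law of $j$ independent nontrivial blocks, the second list has density $\mathsf b(n_0,j)$. On the event that $nL$ is a cut, which has probability $1-o(1)$, the first list has density $\mathsf b(n-u,j)$.

Under the second law, $j-q_hn_0$ and $n-u-n_0$ are $O(1+\sqrt{q_hn_0})$ in probability. Moreover,
\[
\frac{\mathsf b(l,j)}{\mathsf b(l-1,j)}=1+\frac{j-q_hl}{l-j}.
\]
The logarithm of the ratio of the two densities is therefore $O(q_h+1/n_0)$ in probability. This proves the lemma.
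\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose an integer $t_U$ with $\phi_{t_U-1}C\subset U$. On bounded time intervals, $\xi_t$ converges uniformly to $\phi_t$ in probability. This proves the theorem for bounded $t$. It also shows that $\xi_{t_U}C$ lies in $U$ and has class $[C]$, with probability $1-o(1)$.

Start the blocks at time $t_U$ and let $n=\lfloor(t-t_U)/L\rfloor$. With probability $1-o(1)$, the first period and the two periods adjacent to $t_U+nL$ are quiet, and no block before $t$ is exceptional. By (Q1), $\xi_tC$ then lies in $U$, and its class is the image of $[C]$ under the blocks completed at time $t_U+nL$. By Lemma~\ref{clock}, this map may be replaced by $G(n_0)$, where $Ln_0=(1+o(1))t+O(L)$.

Now $[C]$ is the sum of $\hat x_i$ and of some $\hat x_l$ with $a_l<a_i$. By \eqref{output}, with probability $1-o(1)$ its image is $G_{ii}(n_0)\hat x_i$ modulo $V^{a_i}$. Since $r_iL\to0$, we have $\P(G_{ii}(n_0)=1)=e^{-r_it}+o(1)$. This proves the theorem.
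\end{proof}

\begin{proof}[Proof of Corollary~\ref{rank}]
As above, we need the rank of $G(n_0)$. Let $N'$ be its size, and cut it into $N'$ factors of almost equal lengths. By \eqref{output}, with probability $1-o(1)$ all the factors are triangular for the order of the $a_i$, with diagonal entries $\mathbf 1_{\{\ell_i>\ell\}}$.

The rank of the product is at least the number of ones on this diagonal. The reverse inequality holds for any product of at least $N'$ such matrices, by induction on $N'$. If the top diagonal entry is $0$, the first factor maps the whole space into the invariant hyperplane spanned by the lower vectors. If it is $1$, restricting to this hyperplane lowers the rank by at most one.
\end{proof}

\section{Applications}\label{appl}

\subsection{The real bar code can give the wrong exponent}

Take $M=S^3$ and $p=1$. Two handle slides in the standard Heegaard diagram of genus two give a Morse--Smale function with critical points $x,x'$ of index $1$ and $y,y'$ of index $2$ such that, over $\Z$,
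\[
\partial y=x+2x',\qquad\partial y'=x' .
\]
By rearrangement \cite{Mil}, we may give $x,x',y,y'$ the values $0,1,2,4$. The real bars of degree $1$ are $[1,2[$ and $[0,4[$. The bars modulo $2$ are $[0,2[$ and $[1,4[$.

For a loop of class $x'$, the real bar code predicts a lifetime $e^{2/h}$. By Theorem~\ref{main}, the intersection number of the loop with $W^s(x')$ is still odd, with probability $1-o(1)$, at any given time $t\ll e^{6/h}$. In particular the oriented loop has not died either. The Witten Laplacian has no eigenvalue at the scale $e^{-6/h}$ attached to these bars. In the other direction, a loop of class $x$ dies modulo $2$ after a time of order $e^{4/h}$, long before the time $e^{8/h}$ given by its real bar.

\subsection{Oriented loops and the constant $\kappa^2$}

Lens spaces were used in \cite[Section 9.1]{LNV2} to show that $\kappa^2$ can be any square integer. The standard Heegaard diagram of $L(n,1)$ gives a Morse--Smale function with one critical point $x$ of index $1$ and one critical point $y$ of index $2$. They are joined by $n$ instantons, all of sign $+1$.

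\begin{prop}
In this situation, let $C\subset O_1$ be an oriented loop of class $x$, and let $s>0$. At time $t=s/\rho(x,y)$, the integral class $[\xi_tC]$ converges in law to $(1-n)^{\mathcal N}x$, where $\mathcal N$ is a Poisson variable of mean $ns$.
\end{prop}
\begin{proof}
By Lemma~\ref{entry} over $\Z$, a block multiplies the class by $1+n\cro$, outside a negligible event. By Proposition~\ref{block}, $\cro=-1$ with probability $(n+o(1))L\rho(x,y)$, and otherwise $\cro=0$, again up to a negligible event. Apply Lemma~\ref{clock} and the Poisson limit theorem.
\end{proof}

The limit has mean $e^{-n^2s}x$, which is the decay given by the Witten eigenvalue with $\kappa^2=n^2$. One factor $n$ counts the instantons, and the other measures the effect of one crossing. For $n\ge2$ this decay comes entirely from cancellation. When $n=2$ the loop only reverses its orientation, and when $n\ge3$ its multiplicity grows exponentially. For odd $n$ the first crossing kills the loop modulo $2$, in agreement with $\nu=n$.

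\section{Further questions}

Unlike the spectral theorem of \cite{LNV2}, Theorem~\ref{main} is restricted to generic potentials. Some restriction is needed. On a circle with additive noise and a potential invariant under a half turn, two antipodal points remain antipodal forever. We do not know whether a condition on the joint motion of several points can replace genericity.

Theorem~\ref{main} also bounds the lifetime of an oriented cycle from below, through its reduction modulo $2$. We do not determine that lifetime. The lens spaces show that the cheapest crossings may increase a multiplicity, so costlier ones will have to be taken into account.

\end{document}
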